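# A direct proof of Farina's theorem on symmetry of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farina proved that every entire distributional solution $(u,v)$ of a family of elliptic systems from Bose–Einstein condensation and nonlinear optics satisfies $u=v$, with no sign or growth assumption. His proof invokes Kato's inequality and a Liouville theorem of Brezis. We give a one-page proof from first principles, which also proves Brezis's theorem. It uses one smooth convex function, one polynomial cutoff and Fatou's lemma. The same scheme proves Farina's two symmetry theorems for general nonlinearities.

## 1. Introduction

Write $t^{[q]}=|t|^{q-1}t$ for $q>0$, with $0^{[q]}=0$ and $|t|^0=1$. Let $B_R$ be the ball of radius $R$ about the origin of $\mathbb R^N$, where $N\ge1$. The main theorem of [F] is the following.

**Theorem 1** ([F, Theorem 2.1]). *Let $m>0$, $\theta>1$, $s\ge0$ and $\gamma\ge1$. Let $\alpha,\beta,\lambda$ be continuous functions on $\mathbb R^N$ with $\alpha\ge0$, $\beta\ge0$ and $\lambda\ge\lambda_0>0$. Suppose that $u,v\in L^p_{\rm loc}(\mathbb R^N)$, with $p=\max\{m,\theta,2s+\gamma\}$, satisfy*

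$$
\begin{cases}
-\Delta u+\alpha u^{[m]}=-\lambda u^{[\theta]}+\beta|u|^s v^{[s+\gamma]},\\
-\Delta v+\alpha v^{[m]}=-\lambda v^{[\theta]}+\beta|v|^s u^{[s+\gamma]}
\end{cases}
\qquad\text{in }\mathcal D'(\mathbb R^N).
\tag{1}
$$

*Then $u=v$ almost everywhere.*

It improves earlier results of Quittner and Souplet [QS]. See [MSS] for related work on positive solutions.

### Known proofs

Subtracting the equations shows that $w=u-v$ satisfies $\Delta w\ge cw^\theta$ on $\{w>0\}$. The whole difficulty is to deduce $w\le0$, given that $w$ is not assumed locally bounded and nothing is known at infinity. For smooth functions this goes back to Keller [Ke] and Osserman [O]. The shortest arguments we know for weak solutions are the following.

1. **Barriers.** Farina applies Kato's inequality [Ka] to get $\Delta w^+\ge c(w^+)^\theta$, and then quotes Brezis [B, Lemma 2]. That lemma is proved by constructing a supersolution that blows up on $\partial B_R$. The comparison with it uses local upper boundedness of subharmonic functions, Kato's inequality again, and the maximum principle. In a standard variant, one mollifies $w^+$ and uses Jensen's inequality before comparing with the supersolution.

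2. **Test functions and mean values.** After Kato's inequality, the test function method [BP, MP] and Hölder's inequality give
$$\int_{B_R}(w^+)^\theta\le CR^{N-2\theta/(\theta-1)}.$$
This tends to zero only if $(N-2)\theta<N$. In general one finishes with the mean value inequality for the distributionally subharmonic function $w^+$. For a general Keller–Osserman theorem for weak solutions, see [KS].

3. **High powers.** D'Ambrosio and Mitidieri [DM, Sections 3–4] treat solutions in local Sobolev spaces, for a class of quasilinear operators; see also [DFMS]. By truncation and a bootstrap they show that $w^+\in L^r_{\rm loc}$ for all $r<\infty$. They then test with a power of $w^+$ high enough to overcome the dimension.

### What is new

The contribution is the proof, not the statements. We replace $w^+$ throughout by $H(w)$, where

$$
H(t)=te^{-1/t}\quad(t>0),\qquad H(t)=0\quad(t\le0).
$$

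This one function removes three steps of the arguments above.

- It is smooth and convex, so the ordinary chain rule applies after mollification. The passage to the nonsmooth function $t^+$ in Kato's inequality is not needed.
- It is Lipschitz, so local integrability of $w$ suffices. No boundedness, Sobolev regularity or higher integrability has to be proved.
- It vanishes to infinite order at $0$, so it overcomes the dimension just as a high power does. No mean value inequality or maximum principle is needed.

Testing once then gives an integrand that is bounded below by a constant, so no Hölder, Young or Jensen inequality is needed either. Beyond calculus, we use only mollification, dominated convergence and Fatou's lemma.

Several ingredients are borrowed. Step 1 below is the first part of the usual proof of Kato's inequality. Powers of cutoffs are standard in the test function method, and the usefulness of high powers of $w$ appears in [DM].

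## 2. The proof

The function $H$ belongs to $C^\infty(\mathbb R)$. For $t>0$ we have $H'(t)=(1+1/t)e^{-1/t}$ and $H''(t)=t^{-3}e^{-1/t}$. Hence

$$
0\le H'\le1,\qquad H''\ge0,\qquad 0<H(t)\le tH'(t)\quad(t>0).
$$

Moreover, for each $a\ge1$ the ratio $H(t)/t^a$ is bounded on $(0,\infty)$, since it equals $y^{a-1}e^{-y}$ with $y=1/t$.

**Proposition 2.** *Let $w,g\in L^1_{\rm loc}(\mathbb R^N)$ satisfy $\Delta w\ge g$ in $\mathcal D'(\mathbb R^N)$. Suppose that $g\ge cw^\theta$ a.e. on $E=\{w>0\}$, where $c>0$ and $\theta>1$. Then $E$ has measure zero.*

The case $g=w^{[\theta]}$ is Brezis's lemma.

*Proof.* **Step 1: the chain rule.** Mollify $w$ and $g$ with the same nonnegative kernels. This gives smooth functions with $\Delta w_j\ge g_j$, such that $w_j\to w$ and $g_j\to g$ in $L^1_{\rm loc}$ and, along a subsequence, a.e. We have

$$
\Delta\big(H(w_j)\big)=H'(w_j)\Delta w_j+H''(w_j)|\nabla w_j|^2\ge H'(w_j)g_j .
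$$

Since $H$ is Lipschitz, $H(w_j)\to H(w)$ in $L^1_{\rm loc}$. Also $H'(w_j)g_j\to H'(w)g$ in $L^1_{\rm loc}$: the difference is bounded by $|g_j-g|+|H'(w_j)-H'(w)|\,|g|$, and dominated convergence applies to the last term. Integrating by parts and letting $j\to\infty$, we get

$$
\int H'(w)\,g\,\varphi\le\int H(w)\,\Delta\varphi
\qquad\text{for all }0\le\varphi\in C_c^2(\mathbb R^N).
\tag{2}
$$

**Step 2: the cutoff.** Fix an integer $n\ge\max\{N,1/(\theta-1)\}$ and a constant $M$ such that $H(t)\le Mt^{n(\theta-1)}$ for all $t>0$. On $B_R$ put

$$
d(x)=R-\frac{|x|^2}{R},\qquad\text{so that}\qquad d>0,\quad|\nabla d|\le2,\quad\Delta d<0 .
$$

Take $\varphi=d^{2n+2}$ in $B_R$ and $\varphi=0$ outside. Then $\varphi\in C_c^2$, and $\Delta\varphi\le Ad^{2n}$ in $B_R$ with $A=4(2n+2)(2n+1)$.

Both integrands in (2) vanish off $E$, and $H'(w)g\ge cw^{\theta-1}H(w)$ a.e. on $E$. Therefore

$$
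\int_{E\cap B_R}J_R\le0,
\qquad\text{where}\quad
J_R=H(w)\,d^{2n}\big(cw^{\theta-1}d^2-A\big).
\tag{3}
$$

**Step 3: Fatou's lemma.** Wherever $J_R$ is negative we have $w^{\theta-1}d^2<A/c$, and so

$$
J_R\ge-AH(w)d^{2n}\ge-AM\big(w^{\theta-1}d^2\big)^n\ge-AM(A/c)^n=:-C .
$$

The constant $C$ does not depend on $R$. Thus the functions

$$
R^{-N}(J_R+C)\,\mathbf 1_{E\cap B_R}
$$

are nonnegative, and by (3) their integrals are at most $C|B_1|$. As $R\to\infty$ they tend to $+\infty$ at every point of $E$, because $d(x)/R\to1$ and $2n+2>N$. By Fatou's lemma, $E$ has measure zero. ∎

*Proof of Theorem 1.* All the nonlinear terms in (1) are locally integrable, since the coupling terms are bounded by $\beta\max\{|u|,|v|\}^{2s+\gamma}$. So $w=u-v$ satisfies $\Delta w=g\in L^1_{\rm loc}$, where

$$
g=\alpha\big(u^{[m]}-v^{[m]}\big)+\lambda\big(u^{[\theta]}-v^{[\theta]}\big)+\beta|u|^s|v|^s\big(u^{[\gamma]}-v^{[\gamma]}\big).
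$$

Where $w>0$, the first and third terms are nonnegative. Among intervals of a given length, the integral of $|t|^{\theta-1}$ is least on the one centred at $0$. Hence, on $\{w>0\}$,

$$
g\ge\lambda_0\int_v^u\theta|t|^{\theta-1}\,dt
\ge\lambda_0\int_{-w/2}^{w/2}\theta|t|^{\theta-1}\,dt
=2^{1-\theta}\lambda_0\,w^\theta .
$$

Proposition 2 gives $u\le v$ a.e. Exchanging $u$ and $v$ gives $u=v$ a.e. ∎

**Remark.** If $\theta=2s+\gamma$, the system now reduces to $\Delta u=\alpha u^{[m]}+(\lambda-\beta)u^{[\theta]}$. Applying Proposition 2 to $u$ and $-u$ gives $u=v=0$ in each of the cases (i)–(iii) of [F, Theorem 2.2]:

- $\inf(\lambda-\beta)>0$;
- $\lambda\ge\beta$, $\inf\alpha>0$ and $m>1$;
- $m=\theta$ and $\inf(\alpha+\lambda-\beta)>0$.

The classification results of [F] combine Theorem 1 with known theorems on scalar equations, which we do not revisit.

## 3. General nonlinearities

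This section is not needed for Theorem 1. It shows that the method also reaches the other two symmetry theorems of [F].

**Proposition 3.** *Let $w,g\in L^1_{\rm loc}(\mathbb R^N)$ satisfy $\Delta w\ge g$ in $\mathcal D'(\mathbb R^N)$, with $g\ge f(w)$ a.e. on $\{w>0\}$. Then $w\le0$ a.e. in each of the following cases.*

*(a) $f(t)=\nu t$ with $\nu>0$, and $\int_{B_R}w^+=O(R^L)$ as $R\to\infty$, for some $L$.*

*(b) $f$ is continuous and positive on $(0,\infty)$, the ratio $f(t)/t$ is nondecreasing, and the Keller–Osserman condition holds:*

$$
\int_1^\infty\Big(\int_0^tf(\tau)\,d\tau\Big)^{-1/2}dt<\infty .
$$

*Proof of (a).* Take an integer $n\ge1$ with $2n+2>L$, and let $E=\{w>0\}$. The derivation of (3) is valid with $\theta=1$ and $c=\nu$. Where $J_R<0$ we have $d^2<A/\nu$. Since $H(w)\le w$ on $E$, it follows that $J_R\ge-Cw$ on $E\cap B_R$, with $C=A(A/\nu)^n$.

The nonnegative functions $R^{-L}(J_R+Cw)\mathbf 1_{E\cap B_R}$ therefore have bounded integrals as $R\to\infty$, and they tend to $+\infty$ on $E$. By Fatou's lemma, $E$ is null. ∎

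*Proof of (b).* Fix $\varepsilon>0$, and put $z=w-\varepsilon$ and $E=\{z>0\}$. It suffices to show that $E$ is null. We adapt the profile of the cutoff to $f$.

**A regular minorant.** Define

$$
b_0(t)=\min\Big\{\frac{f(t+\varepsilon)}{t+\varepsilon},\,1+t\Big\}^{1/2}\quad(t\ge0),
\qquad
b(t)=\frac1t\int_0^tb_0(\tau)\,d\tau\quad(t>0).
$$

The function $b_0$ is continuous and nondecreasing, and $\kappa:=b_0(0)>0$. Hence $b$ is $C^1$, $b(0+)=\kappa$, and

$$
\kappa\le b\le b_0\le\sqrt{1+t},\qquad
0\le tb'=b_0-b\le\sqrt{1+t},\qquad
b(t)\ge\tfrac12b_0(t/2).
\tag{4}
$$

In particular $g\ge f(z+\varepsilon)\ge z\,b(z)^2$ a.e. on $E$.

As $f$ is nondecreasing, $\int_0^tf\le tf(t)$, and so $\int_1^\infty(tf(t))^{-1/2}dt<\infty$. It follows that $1/(tb_0(t))$ is integrable at infinity. By (4), so is $1/(tb(t))$. The latter is not integrable at $0$.

**The cutoff.** The formula

$$
r=6\int_{U(r)}^\infty\frac{dt}{t\,b(t)}
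$$

thus defines a decreasing $C^2$ bijection $U$ of $(0,\infty)$, with $U'=-Ub(U)/6$. The function $\Phi=U^{-2}$ satisfies

$$
\Phi'=\frac{b(U)}{3U^2}\ge\frac\kappa3\,\Phi,
\qquad
\Phi''=\frac{b(U)\big(2b(U)-Ub'(U)\big)}{18U^2}\le\frac{b(U)^2}{9U^2}.
$$

As $r\downarrow0$ we have $U\to\infty$, and (4) shows that $\Phi,\Phi',\Phi''\to0$. So the function $\varphi$ equal to $\Phi(d)$ in $B_R$ and to $0$ outside belongs to $C^2_c$. Writing $U$ for $U(d(x))$, we have in $B_R$

$$
\Delta\varphi=\Phi''(d)|\nabla d|^2+\Phi'(d)\Delta d\le\frac{b(U)^2}{2U^2}.
$$

Inequality (2) used only $\Delta w\ge g$, so it applies to $z$. Since $H'(z)g\ge H(z)b(z)^2$ a.e. on $E$, it gives

$$
\int_{E\cap B_R}J_R\le0,
\qquad\text{where}\quad
J_R=\frac{H(z)}{U^2}\Big(b(z)^2-\tfrac12b(U)^2\Big).
$$

**Conclusion.** Choose $t_0>0$ with $b(t_0)^2\le2\kappa^2$. Where $J_R<0$ we have $b(U)^2>2b(z)^2\ge2\kappa^2$, so monotonicity of $b$ gives $U>z$ and $U>t_0$. At such points $H(z)\le z<U$, and (4) gives

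$$
J_R\ge-\frac{1+U}{2U}\ge-\frac{1+t_0}{2t_0}.
$$

Thus $J_R$ is bounded below by a constant independent of $R$.

Now fix $x\in E$ and let $R\to\infty$. The factor $U^{-2}=\Phi(d(x))$ grows at least exponentially in $R$, and the bracket in $J_R$ tends to $b(z)^2-\kappa^2/2>0$. Hence $R^{-N}J_R\to+\infty$ on $E$. Fatou's lemma shows that $E$ is null, exactly as in Step 3. ∎

**Corollary 4** ([F, Theorems 3.1 and 3.2]). *Let $h:\mathbb R^N\times\mathbb R^2\to\mathbb R$ be continuous, with*

$$
h(x,\eta,\xi)-h(x,\xi,\eta)\ge f(\xi-\eta)\qquad\text{for all }x\text{ and all }\xi\ge\eta .
$$

*Suppose that $u$, $v$, $h(\cdot,u,v)$ and $h(\cdot,v,u)$ are locally integrable, and that*

$$
-\Delta u=h(x,u,v),\qquad-\Delta v=h(x,v,u)\qquad\text{in }\mathcal D'(\mathbb R^N).
$$

*Then $u=v$ a.e. in each of the following cases.*

*(a) $f(t)=\nu t$ with $\nu>0$, and $u,v$ have at most polynomial growth at infinity.*

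*(b) $f$ is continuous and convex on $[0,\infty)$, $f(0)=0$, $f>0$ on $(0,\infty)$, and $f$ satisfies the Keller–Osserman condition.*

*Proof.* In case (b), convexity and $f(0)=0$ make $f(t)/t$ nondecreasing. In both cases, apply Proposition 3 to $w=u-v$ and $g=h(\cdot,v,u)-h(\cdot,u,v)$. Then exchange $u$ and $v$. ∎
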